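# Agmon–Kato–Kuroda theorems for large potentials in weak $L^{(d+1)/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a real potential of arbitrary size in $L^{(d+1)/2,\infty}(\mathbb R^d)$, $d\ge2$. We show that $-\Delta+V$ has no singular continuous spectrum, that its nonzero eigenvalues are discrete and of finite multiplicity, and that the wave operators exist. We also prove asymptotic completeness for a subclass which contains $L^{(d+1)/2}$ and all potentials bounded by $C(1+|x_1|+|x'|^2)^{-1}$. The Fredholm alternative is not available for these potentials. We replace it by an estimate showing that spectral concentration forces $V$ to resonate at a positive proportion of all dyadic scales.

## 1. Introduction

We study how slowly a real potential $V$ may decay before $H=H_0+V$, $H_0=-\Delta$, acquires singular continuous or dense point spectrum in $L^2(\mathbb R^d)$, $d\ge 2$. Put
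$$p=\frac{d+1}2,\qquad q=\frac{2(d+1)}{d-1}.$$
Let $q_0=d/2$ if $d\ge3$, and fix $q_0\in(1,3/2)$ if $d=2$.

Ionescu and Schlag [IS] extended the Agmon–Kato–Kuroda theorem to a class of perturbations containing $L^s$, $q_0\le s\le p$. For this class the nonzero eigenvalues are discrete and of finite multiplicity, $\sigma_{\rm sc}(H)=\emptyset$, and the wave operators exist and are complete. Koch and Tataru [KT] then excluded positive eigenvalues for $V\in L^p$. The limiting absorption principle has since been extended to Schatten classes [FS], to the closure of $C_0^\infty$ in $L^{d/2,\infty}$ [M], and to other kinetic energies [Ta, SXXY]. These arguments use compactness or smallness of the perturbation relative to the boundary values of the free resolvent.

Both properties fail for the potentials of Ionescu and Jerison [IJ]. These satisfy
$$|V(x)|\le C(1+|x_1|+|x'|^2)^{-1}\tag{1.1}$$
and have positive eigenvalues with slowly decaying eigenfunctions. It is asked in [IS] whether such potentials can produce dense point spectrum or singular continuous spectrum. We show that (1.1) permits neither, whatever the value of $C$.

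The right side of (1.1) lies in $L^{p,\infty}$, and this is the only property of it that we need for that conclusion. We assume throughout that
$$V\in L^{p,\infty}(\mathbb R^d)+L^{q_0}(\mathbb R^d)\ \text{ is real-valued.}\tag{1.2}$$
Let $W=|V|^{1/2}$ and $\widetilde W=W\operatorname{sgn}V$. Multiplication by $W$ is compact from $H^1$ to $L^2$. Hence $H$ is defined as a form sum and $\sigma_{\rm ess}(H)=[0,\infty)$. We write $R(z),E(\cdot)$ and $R_0(z),E_{H_0}(\cdot)$ for the resolvents and spectral measures of $H$ and $H_0$.

We decompose $V$ according to its size:
$$E_0=\{|V|>1\},\quad E_k=\{2^{-k}<|V|\le2^{1-k}\}\ \ (k\ge1),\quad V_k=V\mathbf 1_{E_k},\quad W_k=W\mathbf 1_{E_k}.$$
Then (1.2) says that $V_0\in L^{q_0}$ and $|E_k|\le C2^{kp}$.

Let $B$ be the Agmon–Hörmander space, with norm $\sum_{j\ge0}2^{j/2}\|h\|_{L^2(2^j\le\langle x\rangle<2^{j+1})}$. Define
$$\|u\|_{M_R}=\sup_{x_0,\ r\ge R}r^{-1/2}\|u\|_{H^1(B(x_0,r))},\qquad \|u\|_Y=\|u\|_{M_1}+\sup_k\|W_ku\|_2,$$
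$$\|h\|_X=\inf\Big\{\|h'\|_B+\sum_k\|\psi_k\|_2:\ h=h'+\sum_kW_k\psi_k\Big\}.$$
We have $X\subset H^{-1}$, $H^1\subset Y$, and $|\langle h,u\rangle|\le C\|h\|_X\|u\|_Y$. Our first result is a limiting absorption principle.

**Theorem 1.1.** *There is a set $\mathcal N\subset(0,\infty)$ of Hausdorff dimension zero such that*
$$\sup_{0<|\epsilon|\le1}\|R(\lambda+i\epsilon)\|_{X\to Y}<\infty$$
*for every $\lambda\in(0,\infty)\setminus\mathcal N$ which is not an eigenvalue of $H$.*

The exceptional energies are those at which $V$ reflects waves backwards. Fix $\varphi\in C_0^\infty(\mathbb R^d)$ equal to $1$ on the unit ball. With $D=-i\nabla$, put
$$r_k(\lambda)=\sup_{|\xi|=2\sqrt\lambda}\big\|\varphi\big(2^{k/10}(D-\xi)\big)V_k\big\|_p,\qquad k\ge1 .$$

**Theorem 1.2.** *For each compact interval $I\subset(0,\infty)$ there are $c_*\in(0,1)$ and a finite set $\mathcal E_0\subset I$ with the following property. Let $J\subset I\setminus\mathcal E_0$ be compact, $\lambda\in J$, and $n\ge n(J)$. If some nonzero $u\in\operatorname{Domain}(H)$ satisfies*
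$$\|u\|_2+2^n\|(H-\lambda)u\|_2\le2^{n/3}\|u\|_q,\tag{1.3}$$
*then $r_k(\lambda)\ge c_*$ for at least $c_*n$ values of $k\le n$.*

The main result is as follows.

**Theorem 1.3.** *Assume (1.2).*

*(a) The nonzero eigenvalues of $H$ have finite multiplicity and have no accumulation point in $\mathbb R\setminus\{0\}$.*

*(b) $\sigma_{\rm sc}(H)=\emptyset$ and $\sigma_{\rm ac}(H)=[0,\infty)$.*

*(c) The wave operators $\Omega^\pm=\operatorname{s-lim}_{t\to\mp\infty}e^{itH}e^{-itH_0}$ exist.*

*(d) They are complete if, for some $C$, finitely many unit vectors $\omega_i$, and some $V_*\ge0$,*
$$|V(x)|\le V_*(x)+\sum_i\frac{C}{1+|x\cdot \omega_i|+|x-(x\cdot \omega_i)\omega_i|^2},\qquad\lim_{t\to0}t^p|\{V_*>t\}|=0.\tag{1.4}$$

Condition (1.4) covers $L^s$ for $q_0\le s\le p$, the spaces $L^{p,r}$ with $r<\infty$, the class (1.1), and sums of these. We have not been able to decide whether (d) holds under (1.2) alone. The rapid decay of eigenfunctions proved in [IS] is false in our class, by [IJ]. We do not treat the first order and Kato-class perturbations of [IS].

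Parts (a) and (b) are multidimensional counterparts of results for half-line potentials $O(1/x)$, due to Kiselev, Last and Simon [KLS] and to Kiselev [K]. From these papers we take the idea of counting resonant energies by orthogonality, and from [K] the covering argument in the proof of (b). The multipliers in Section 3 are of the type used by Perthame and Vega [PV]. The Whitney decomposition in Section 2 comes from [TVV], and the multiplicity bound follows the pattern of Colding and Minicozzi [CM].

The main difficulty is that there is no Prüfer equation to limit the decay of a solution. We use instead a Green function of Faddeev type whose direction varies with the point, following the gradient of a convex function built from $V$.

Section 2 contains estimates for the free resolvent, and Section 3 proves Theorem 1.1. Section 4 constructs the Green function and Section 5 studies scaling limits. Theorems 1.2 and 1.3 are proved in Sections 6 and 7.

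## 2. The free resolvent on the level sets of $V$

Fix a compact interval $I\subset(0,\infty)$. We write $\lambda=\kappa^2\in I$, $R^\pm=R_0(\lambda\pm i\epsilon)$ with $0\le\epsilon\le1$, and $\ell=2^k$. Implicit constants may depend on $V$ and $I$. Positive exponents $c,C$ depend only on $d,q_0$ and may change from line to line. An unmarked norm is the $L^2$ norm or the operator norm on $L^2$.

Let $q_1=2q_0'>q$, so that $H^1\subset L^{q_1}$. Put $d\nu=\min(|V|^p,|V|^{q_0})\,dx$. Then
$$\nu(E_k)\lesssim1,\qquad\nu(F)\lesssim\log(2+|F|).\tag{2.1}$$

Let $P$ be a real radial multiplier with symbol in $C_0^\infty(\mathbb R^d\setminus0)$, equal to $1$ near $\{|\xi|^2\in I\}$. Choose $\beta\in C_0^\infty(1/2,2)$ with $\sum_{j\in\mathbb Z}\beta(2^{-j}t)=1$ for $t>0$. Write $R^\pm=\sum_{j\ge0}T_j^\pm$, where
$$T_j^\pm=\pm i\int_0^\infty\beta(2^{-j}t)e^{\mp it(H_0-\lambda)-\epsilon t}P\,dt\qquad(j\ge1).$$
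The remainder $T_0^\pm$ is bounded from $H^{-1}$ to $H^1$.

For $j\ge1$ the symbol of $T_j^\pm$ is $2^jm(2^j(|\xi|^2-\lambda))P(\xi)$, with $m$ in a bounded subset of $\mathcal S(\mathbb R)$. Its kernel is rapidly decreasing unless $|x|\approx2^j$, and there it is $O(2^{-j(d-1)/2})$. Together with the Stein–Tomas inequality $\|\hat f\|_{L^2(\mathbb S^{d-1})}\lesssim\|f\|_{q'}$, this gives
$$\|T_j^\pm\|_{r\to s}\lesssim2^{j(1-p(1/r-1/s))}\tag{2.2}$$
for $(r,s)=(2,2),(2,q),(q',2),(1,\infty)$. By interpolation, (2.2) holds for all $(r,s)$ near $(q',q)$.

**Lemma 2.1.** *If $\Pi$ is bounded on $L^s$ for $2\le s\le q_1$, then for every measurable $F$,*
$$\|\mathbf 1_FW_k\Pi T_j^\pm W_l\|\lesssim\nu(F\cap E_k)^c\,2^{-c|k-j|-c|l-j|},\tag{2.3}$$
$$\|\mathbf 1_FW\Pi R^\pm W\|\lesssim\sup_k\nu(F\cap E_k)^c.\tag{2.4}$$

*Proof.* For $k,l\ge1$, Hölder's inequality gives
$$\|\mathbf 1_FW_k\|_{s\to2}\lesssim\nu(F\cap E_k)^{1/2-1/s}2^{kp(1/q-1/s)},\qquad\|W_l\|_{2\to r}\lesssim2^{lp(1/r-1/q')}.$$
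Multiplying by (2.2), the powers of $2$ combine to $2^{(k-j)p(1/q-1/s)+(l-j)p(1/r-1/q')}$. Choose $s$ and $r$ on the appropriate sides of $q$ and $q'$.

If $k=0$ or $l=0$, use $W_0\in L^{2q_0}$ and Bernstein's inequality. If $j=0$, use $\|W_l\|_{L^2\to H^{-1}}\lesssim2^{-l/2}$. This proves (2.3), and Schur's test gives (2.4). ∎

The same computation shows that
$$\|R^\pm W_l\|_{2\to q}\lesssim1,\qquad\|W_kR^\pm f\|\le C_f2^{-ck}\quad(f\in\mathcal S).\tag{2.5}$$
It also shows that $W_kR^\pm W$ is compact, and that $W_kR^\pm W$ and $WR^\pm f$ are norm continuous in $(\lambda,\epsilon)\in I\times[0,1]$.

A *$\delta$-wave* is a function $F$ with Fourier support in $\{||\xi|-\kappa|\le\delta\}$. Its *size* is $\delta^{-1/2}\|F\|$. For small $\delta$, the size controls $\|F\|_q$ by Stein–Tomas. For $\tau\subset\mathbb S^{d-1}$, let $F_\tau$ be the part of $F$ with $\xi/|\xi|\in\tau$.

**Lemma 2.2.** *Let $k$ be large, $|U|\lesssim|V_k|$, and $\ell^{-1/2}\le\theta\le1$. Let $F_1,F_2$ be $\delta_i$-waves of size at most $1$, with $\delta_i\le\ell^{-3/4}$. There is a partition of the sphere into caps $\tau$ of diameter $\approx\theta$ such that*
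$$\int UF_1\overline{F_2}=\sum_{\tau\sim\tau'}\int UF_{1,\tau}\overline{F_{2,\tau'}}+O\big((\theta^2\ell)^{-c}\big),$$
*where $\tau\sim\tau'$ implies that $\tau'$ is within $O(\theta)$ of $\tau$ or of $-\tau$. Moreover $\sum_\tau\|F_{i,\tau}\|_q^2\lesssim1$.*

*Proof.* We use Tao's bilinear theorem for the sphere ([T, §9], [L]), rescaled as in [TVV]. If $f_1,f_2$ are supported in small caps whose radii and mutual distance are comparable to $\theta'$, then for $(d+2)/d<r<q/2$,
$$\|\widehat{f_1d\sigma}\,\widehat{f_2d\sigma}\|_r\lesssim\theta'^{\,d-1-(d+1)/r}\|f_1\|_2\|f_2\|_2 .$$
We may replace either cap by its antipode, by complex conjugation. Foliating by translates of the caps gives the same bound for $\delta_i$-waves with $\delta_i\ll\theta'$, with sizes in place of $\|f_i\|_2$.

Make a Whitney decomposition of the pairs of directions according to their distance $\theta'\ge\theta$ modulo $\pm$. Write $1/r=2/q+\alpha$. Then $\|U\|_{r'}\lesssim\ell^{-p\alpha}$. Each cap belongs to $O(1)$ pairs, so scale $\theta'$ contributes $O((\theta'^2\ell)^{-p\alpha})$. Sum over $\theta'$. The last assertion follows from Stein–Tomas and orthogonality. ∎

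A *$k$-tube* is a box of dimensions $\ell\times\ell^{1/2}\times\dots\times\ell^{1/2}$, in any position and direction. Its volume is $\ell^p$.

**Lemma 2.3.** *For $k\ge1$ and $2^{-k}\le\eta\le1$ there is a union $\mathcal T_{k,\eta}$ of $O(1/\eta)$ $k$-tubes such that, with $F=E_k\setminus\mathcal T_{k,\eta}$ and $\Pi$ as in Lemma 2.1,*
$$\|W_l\Pi R^\pm W_k\mathbf 1_F\|\lesssim\eta^c2^{-c|k-l|}.$$

*Proof.* Remove tubes from $E_k$ one at a time until the remaining set $F$ meets every $k$-tube in measure at most $\eta\ell^p$. This takes $O(1/\eta)$ steps. We may assume that $k$ is large.

Let $A=\eta^{-c'}$ with $c'$ small. By (2.3) we need only consider the $T_j^\pm$ with $2^{|j-k|},2^{|j-l|}\le A$. Then $\|W_l\|_\infty\lesssim A\ell^{-1/2}$. By duality it suffices to prove
$$\|\mathbf 1_FW_kf\|\lesssim A^{-2}\quad\text{for } f=\ell^{-1/2}T_j^\mp g,\ \|g\|=1.$$

The symbol of $T_j^\mp$ is $O(\min(A\ell,||\xi|-\kappa|^{-1}))$. Thus the frequencies with $||\xi|-\kappa|\ge A^2/\ell$ contribute $O(A^{-2})$. The rest of $f$ is an $A^2/\ell$-wave of size $O(A^2)$. Apply Lemma 2.2 to it with $U=\mathbf 1_F|V_k|$ and $\theta=A^C\ell^{-1/2}$, where $C$ is large enough to make the error $O(A^{-4})$.

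Each $|f_\tau|^2$ is dominated by its convolution with an $L^1$-normalized weight adapted to a box occupying a fraction $A^{-C'}$ of a $k$-tube. Hence
$$\ell^{-1}\sum_\tau\int_F|f_\tau|^2\lesssim A^{C''}\eta,$$
which is at most $A^{-4}$ when $c'$ is small. ∎

**Lemma 2.4.** *For $0<\eta\le1$, the set $\{\lambda\in I:r_k(\lambda)\ge\eta\}$ is covered by $O(\eta^{-C})$ intervals of length $O(2^{-k/10})$.*

*Proof.* The function $U=\varphi(2^{k/10}(D-\xi))V_k$ satisfies $\|U\|_s\lesssim\ell^{p/s-1}$ for $s=1,\infty$. If $\|U\|_p\ge\eta/2$, interpolation gives $\|U\|_2^2\gtrsim\eta^C\ell^{p-2}$. Energies separated by a large multiple of $2^{-k/10}$ give disjoint Fourier supports. Now use Plancherel's theorem and $\|V_k\|_2^2\lesssim\ell^{p-2}$. ∎

## 3. Proof of Theorem 1.1

For $R\ge1$, an *$R$-multiplier* is a smooth convex function $a$ such that $|\partial^\alpha a|\lesssim(R+|x-x_0|)^{1-|\alpha|}$ for some $x_0$ and all $1\le|\alpha|\le4$. In this section $\epsilon>0$.

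**Lemma 3.1.** *Let $u\in H^1$ and $f=(H_0-\lambda\mp i\epsilon)u$. For every $R$-multiplier $a$,*
$$\int\nabla^2a(\nabla Pu,\nabla P\bar u)\lesssim\epsilon\|u\|^2+|\operatorname{Re}\langle f,\nabla a\cdot\nabla P^2u\rangle|+R^{-1/2}\big(\|f\|_{H^{-1}}+\|u\|_{M_R}\big)^2.\tag{3.1}$$
*Consequently, with the supremum taken over $1$-multipliers,*
$$\|u\|_{M_1}^2\lesssim\epsilon\|u\|^2+\|f\|_{H^{-1}}^2+\sup_a|\operatorname{Re}\langle f,\nabla a\cdot\nabla P^2u\rangle|.\tag{3.2}$$

*Proof.* Put $\mathcal D=\nabla a\cdot\nabla+\frac12\Delta a$. The Morawetz identity reads
$$\operatorname{Re}\langle Pf\pm i\epsilon Pu,\mathcal DPu\rangle=\int\nabla^2a(\nabla Pu,\nabla P\bar u)-\frac14\int\Delta^2a\,|Pu|^2 .$$
The last integral is $O(R^{-2}\|u\|_{M_R}^2)$. Since $P$ has a Schwartz kernel,
$$\|P\mathcal DPu-\nabla a\cdot\nabla P^2u\|_{H^1}\lesssim\|(R+|x-x_0|)^{-1}u\|\lesssim R^{-1/2}\|u\|_{M_R}.$$
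This proves (3.1).

Next take $a=(r^2+|x-x_0|^2)^{1/2}$ with $r\ge R$, so that $\nabla^2a\gtrsim1/r$ on $B(x_0,r)$. The function $Pu$ is the convolution of $\nabla Pu$ with a Schwartz kernel, and $\|(1-P)u\|_{H^1}\lesssim\|f\|_{H^{-1}}$. Taking the supremum over $x_0$ and $r$ therefore bounds $\|u\|_{M_R}^2$. For a fixed large $R$ we absorb $R^{-1/2}\|u\|_{M_R}^2$ and obtain (3.2). ∎

Now let $u\in H^1$ and $h=(H-\lambda\mp i\epsilon)u\in X$, and put $N(u)=N=\|h\|_X+\|u\|_Y$. For $\Pi\in\{1,P^2,\nabla P^2\}$ we have
$$\|\mathbf 1_FW_k\Pi u\|\lesssim\nu(F\cap E_k)^cN,\qquad\|\mathbf 1_{E_k\setminus\mathcal T_{k,\eta}}W_k\Pi u\|\lesssim\eta^cN.\tag{3.3}$$
To see this, write $u=R^\pm(h-\sum_lV_lu)$. Lemmas 2.1 and 2.3 handle every source except the component of $h$ in $B$. For that component, apply (3.2) to $f=\mathbf 1_FW_k\psi$, using $\epsilon\|R^\mp f\|^2\le|\langle f,R^\mp f\rangle|$. The same two lemmas then bound $\|R^\mp f\|_{M_1}$ by a multiple of $\nu(F\cap E_k)^c\|\psi\|$ or $\eta^c\|\psi\|$, respectively. Duality completes the proof of (3.3).

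**Lemma 3.2.** *There is an exponent $C_1$ such that, for all $k\ge1$ and all $1$-multipliers $a$,*
$$|\operatorname{Re}\langle V_ku,\nabla a\cdot\nabla P^2u\rangle|\lesssim\big(k^{-2}+k^{C_1}r_k(\lambda)\big)N^2 .$$

*Proof.* Assume that $N=1$ and $k$ is large. Put $v=P^2u$ and $b=\nabla a$. Since $\|u-v\|\lesssim1$, replacing $u$ by $v$ costs $O(\ell^{-1/2})$.

Take $\eta=k^{-C}$ with $C$ large. Choose $0\le\zeta\le1$ equal to $1$ near $\mathcal T_{k,\eta}$, supported in $O(1/\eta)$ balls of radius $O(\ell)$, with $|\partial^\alpha\zeta|\lesssim\ell^{-|\alpha|}$. By (3.3), replacing $v$ by $F=\zeta v$ costs $O(k^{-2})$.

The $M_1$ bound gives $\|F\|\lesssim k^C\ell^{1/2}$ and
$$(H_0-\lambda\mp i\epsilon)F=\zeta P^2\Big(h-\sum_{l\le k}V_lu\Big)+O_{L^2}(k^C\ell^{-1/2}).$$
The first term on the right has norm $O(k)$ in $(B+L^{q'})\cap L^2$. We apply Stein–Tomas and the trace inequality $\|\hat f\|_{L^2(\mathbb S^{d-1})}\lesssim\|f\|_B$ on dyadic shells around $|\xi|=\kappa$. This writes $F$ as a sum of $O(k)$ $\delta$-waves of size $O(k^C)$, with $\ell^{-1}\le\delta\le\ell^{-3/4}$, plus a remainder of $H^1$ norm $O(k^C\ell^{3/8})$. The remainder contributes $O(k^C\ell^{-1/8})$ and is discarded.

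Mollify $b$ at scale $\ell^{1/5}$ to obtain a real field $\tilde b$ with frequencies $O(\ell^{-1/5})$. We have $|b-\tilde b|\lesssim\ell^{-1/20}$ outside $B(x_0,\ell^{1/4})$. Hence $\|V_k(b-\tilde b)\|_p\lesssim\ell^{-c}$, and we may replace $b$ by $\tilde b$.

It remains to estimate $\frac12\int V_k\tilde b\cdot\nabla|F|^2$. By Lemma 2.2 with $\theta=\ell^{-1/5}$, up to $O(k^C\ell^{-c})$ this is a sum of $O(k^2)$ expressions
$$\sum_{\tau\sim\tau'}\int V_k\,\tilde b\cdot\nabla\big(F_{1,\tau}\overline{F_{2,\tau'}}\big).$$
If $\tau'$ is near $\tau$, the product has frequencies $O(\theta)$, so Bernstein's inequality in $L^{q/2}$ gains a factor $\theta$. If $\tau'$ is near $-\tau$, the function multiplying $V_k$ has frequencies within $O(\theta)$ of a point of length $2\kappa$. We may then replace $V_k$ by one of the functions in the definition of $r_k(\lambda)$. Hölder's inequality and the last assertion of Lemma 2.2 finish the proof. ∎

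Let $\mathcal N$ be the set of $\lambda>0$ such that $r_k(\lambda)\ge k^{-C_1-2}$ for infinitely many $k$. By Lemma 2.4 it has dimension zero.

Fix $\lambda\notin\mathcal N$. Since $\epsilon\|u\|^2\le|\langle h,u\rangle|$, (3.2) and Lemma 3.2 give, for all large $k_0$,
$$\|u\|_{M_1}^2\lesssim N\Big(\|h\|_X+\sum_{k\le k_0}\|W_ku\|\Big)+k_0^{-1}N^2 .$$
If $k>k_0$ and $2^{-k_0}\le\eta$, then (3.3) gives
$$\|W_ku\|\lesssim\eta^{-1/2}\|u\|_{M_1}+\eta^cN.$$
Choose $\eta$ small and then $k_0$ large. Finally choose $R_1$ so that $\nu(E_k\cap\{|x|>R_1\})$ is sufficiently small for $k\le k_0$. Using (3.3) again, we get
$$N(u)\le C_\lambda\big(\|h\|_X+\|\mathbf 1_{|x|\le R_1}Wu\|\big).\tag{3.4}$$

Suppose the bound in Theorem 1.1 fails at $\lambda$. Then there are $u_m$ with $\|u_m\|_Y=1$, $\epsilon_m\to0$ and $\|h_m\|_X\to0$. By (3.4), a subsequence converges weakly in $H^1_{\rm loc}$ to a nonzero solution of $Hu=\lambda u$. Put
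$$b(R)=\limsup_mR^{-1/2}\|u_m\|_{H^1(R\le|x|\le2R)}\lesssim1.$$

For $R\ge R_1$, let $\zeta_R$ be a standard cutoff, vanishing for $|x|\le R$ and equal to $1$ for $|x|\ge2R$. By (3.4),
$$\limsup_mN(\zeta_Ru_m)\lesssim C_\lambda b(R).$$
Apply (3.1) to $\zeta_Ru_m$, with a radial $R$-multiplier which is constant for $|x|\le3R$ and has $\nabla^2a\gtrsim1/R$ for $4R\le|x|\le32R$.

The terms containing $\epsilon_m$ or $h_m$ tend to zero. The commutator $[H_0,\zeta_R]u_m$ is supported where $\nabla a=0$. By Lemma 3.2 and (3.3), for all large $k_0$ the potential contributes at most a constant times
$$\Big(k_0^{-1}+\sum_{k\le k_0}\nu(E_k\cap\{|x|>R\})^c\Big)N(\zeta_Ru_m)^2 .$$
Recovering $\zeta_Ru_m$ from $\nabla P\zeta_Ru_m$ as in Lemma 3.1, we find $b(8R)\le o(1)\,b(R)$ as $R\to\infty$. Thus $b(R)=O(1/R)$. It follows that $u\in H^1$, so $\lambda$ is an eigenvalue. ∎

## 4. The operator $G$

Let $\gamma=1/(100d)$ and
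$$\rho(x)=\inf\{r\ge1:\ r\ge|x|\ \text{ or }\ \nu(B(x,r))\ge r^{-\gamma}\}.$$
This function is $1$-Lipschitz. It tends to infinity with $|x|$, because $\nu(B(x,r))\to0$ for fixed $r$.

For $j\ge1$, let $Z_j$ be a maximal $2^j$-separated subset of $\{\rho<2^j\}$. All but $O(1)$ of its points $y$ satisfy $\nu(B(y,2^j))\ge2^{-\gamma j}$. For any $m$ such points, (2.1) gives $m2^{-\gamma j}\lesssim\log(2+m2^{jd})$. Therefore
$$\#Z_j\lesssim2^{2\gamma j},\qquad|\{\rho<r\}|\lesssim r^{d+1},\qquad\nu\{\rho<r\}\lesssim\log(2+r).\tag{4.1}$$

**Lemma 4.1.** *There is a $C^2$ function $\Psi$ such that*
$$\Psi\ge\tfrac34\langle x\rangle,\qquad|\nabla\Psi|\le2,\qquad\rho^{-1-3\gamma}\lesssim\nabla^2\Psi\lesssim\rho^{-1},\tag{4.2}$$
$$\sup_t\nu\{|\Psi-t|\le s\}\lesssim\log(2+s),\qquad\lim_{t\to\infty}\nu\{|\Psi-t|\le\rho^{1/2}\}=0.\tag{4.3}$$

*Proof.* For $|e|\le1/8$ let
$$\Psi(x)=\langle x\rangle+e\cdot x+c_0\sum_{j\ge1}2^{-3\gamma j}\sum_{y\in Z_j}\Big(\sqrt{4^j+|x-y|^2}-\sqrt{4^j+|y|^2}\Big).$$
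By (4.1) we can choose $c_0>0$ so that the last term has gradient at most $1/8$. The upper bound on the Hessian follows from $\rho(x)\le\langle x\rangle$ and from $\rho(x)\le2^j+|x-y|$ for $y\in Z_j$. The lower bound comes from a single term with $2^j\approx\rho(x)$ and $|x-y|\le2^j$.

We now choose $e$. Let $\nu_j$ be the restriction of $\nu$ to $\{2^j\le\rho<2^{j+1}\}$, and put $m_j=\sup_t\nu_j\{|\Psi-t|\le2^{0.6j}\}$. Then
$$m_j^2\le(\nu_j\otimes\nu_j)\{|\Psi(x)-\Psi(y)|\le2^{1+0.6j}\}.$$
Averaging over $e$, we obtain for $j\ge1$
$$\mathbb E\,m_j^2\lesssim\iint\min\Big(1,\frac{2^{0.6j}}{|x-y|}\Big)d\nu(y)\,d\nu_j(x)\lesssim j\,(2^{-\gamma j}+j2^{-0.4j}).$$
Here we used $\nu(B(x,2^{j-1}))\lesssim2^{-\gamma j}$, which holds since $\rho(x)\ge2^j$, and (2.1) on larger balls.

Fix $e$ with $\sum m_j<\infty$. For the first bound in (4.3), use $m_j$ when $2^{0.6j}\ge s$ and (4.1) for the other $j$. The second set in (4.3) moves to infinity with $t$. Its measure is therefore bounded by a tail of $\sum m_j$. ∎

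Partition $\mathbb R^d$ into dyadic cubes $Q$ of side comparable to $\rho^{1/2}$, such that the cubes $3Q$ have bounded overlap. Let $\rho_Q$ and $e_Q$ be the values of $\rho$ and $\nabla\Psi$ at the center of $Q$. Fix a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. From now on,
$$\Pi=\sum_Q\mathbf 1_Q\,\chi(\rho_Q^{0.4}e_Q\cdot D)P,\qquad G=R^++\Pi(R^--R^+).$$

**Lemma 4.2.** *The operator $\Pi$ is bounded on $L^s$ for $1<s<\infty$, and for every $m$,*
$$\|\Pi F\|_{L^s(Q)}\lesssim\|F\|_{L^s(3Q)}+C_m\rho_Q^{-m}\|F\|_s.\tag{4.4}$$
*For a large constant $C_2$, we have $|G(x,y)|\le C_m(\rho(x)+|x-y|)^{-m}$ whenever*
$$(x-y)\cdot\nabla\Psi(x)\ge C_2\big(\rho(x)^{-0.4}|x-y|+\rho(x)^{0.45}\big).\tag{4.5}$$

*Proof.* The operator $\chi(\rho_Q^{0.4}e_Q\cdot D)$ is a one-dimensional Mikhlin multiplier. Its kernel decays rapidly beyond distance $\rho_Q^{0.4}$. This gives (4.4), and we sum over $Q$ using (4.1).

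Let $x\in Q$, $z=x-y$ and $\vartheta=\rho_Q^{-0.4}$. By (4.2), $|e_Q-\nabla\Psi(x)|\lesssim\rho_Q^{-1/2}$. So (4.5) holds with $e_Q$ in place of $\nabla\Psi(x)$ and with $C_2/2$ in place of $C_2$.

On $Q$ we have $G=\chi PR^-+(1-\chi)PR^++(1-P)R^+$. The last term has a rapidly decreasing kernel for $|z|\ge1$. The kernel of the first is a constant times
$$\int_0^\infty e^{-it\lambda-\epsilon t}\int e^{i(z\cdot\xi+t|\xi|^2)}\chi(e_Q\cdot\xi/\vartheta)P(\xi)\,d\xi\,dt .$$
On the support we have $|z+2t\xi|\gtrsim z\cdot e_Q+\vartheta t$. For $t\lesssim|z|$ this follows from $e_Q\cdot\xi\ge-\vartheta$, and for $t\gg|z|$ from $|\xi|\approx1$.

Each integration by parts in $\xi$ thus gains a factor $[\vartheta(z\cdot e_Q+\vartheta t)]^{-1}$. Since $\vartheta\,z\cdot e_Q\gtrsim(\rho_Q+|z|)^{0.05}$, the required decay follows. The second term is treated in the same way, with $\xi$ replaced by $-\xi$. ∎

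In particular, the estimates of Lemmas 2.1 and 2.3 apply to $G$.

## 5. Scaling limits along tubes

We consider a sequence, whose index is suppressed, of integers $k\to\infty$, $k$-tubes $\Theta$, convergent energies $\lambda\in I$, and numbers $\epsilon\ge0$ with $\epsilon\ell\to0$. We are also given functions $\psi$ with $\sup_j\|\mathbf 1_{E_j}\psi\|\le1$. We pass to subsequences freely.

Choose coordinates in which $\Theta$ is centered at $0$ and points along the $x_1$-axis. Put
$$F^\#(t,y)=\ell^{(d-1)/4}F(\ell t,\ell^{1/2}y),\qquad\omega=e^{i\kappa\ell t}.$$
Then $\|F^\#\|_q=\|F\|_q$ and $\|F^\#\|=\ell^{-1/2}\|F\|$. We write $F\sim(v^+,v^-)$ if $F^\#-\omega v^+-\bar\omega v^-\to0$ in $L^2_{\rm loc}$.

Let $g=\widetilde W\psi$ and $g_l=\mathbf 1_{E_{k+l}}g$. For $l\in\mathbb Z$, let $h_l^\pm$ be the weak $L^2$ limit of $\omega^{\mp1}\ell g_l^\#$. Fix two exponents $r$ close to $q'$, one on each side of it. For either sign, Hölder's inequality gives
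$$a_l:=\max_r2^{-lp(1/r-1/q')}\|h_l^\pm\|_r\lesssim\liminf\|\mathbf 1_{E_{k+l}}\psi\|.\tag{5.1}$$
Let $\mathcal R_\pm$ and $\mathcal A_\pm$ be the Duhamel inverses of $\mp2i\kappa\partial_t-\Delta_y$, integrated from $t=-\infty$ and from $t=+\infty$ respectively. We apply them to $h^\pm=\sum_lh_l^\pm$ term by term.

**Lemma 5.1.** *(a) $R^+g\sim(\mathcal R_+h^+,\mathcal A_-h^-)$ and $R^-g\sim(\mathcal A_+h^+,\mathcal R_-h^-)$.*

*(b) If $\nu(\Theta)\gtrsim1$, there is $t_*\in[-\infty,\infty]$ such that $Gg\sim(v^+,v^-)$, where $v^\pm=\mathcal A_\pm h^\pm$ for $t>t_*$ and $v^\pm=\mathcal R_\pm h^\pm$ for $t<t_*$.*

*(c) Let $u\sim(v^+,v^-)$, and let $O$ be a sequence of complements of convex sets. If $\|\mathbf 1_{E_{k+l}}(\psi-\mathbf 1_OWu)\|\to0$ and $r_{k+l}(\lambda)\to0$, then $h_l^\pm=U_lv^\pm$. Here the real function $U_l=O(2^{-l})$ is the weak-$*$ limit of $\ell(\mathbf 1_OV_{k+l})(\ell t,\ell^{1/2}y)$.*

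*Proof.* Repeat the proof of (2.3), replacing $W_k$ by $\ell^{-1/2}$ times the indicator of a fixed dilate of $\Theta$. This bounds $(T_{k+j}^\pm g_l)^\#$ and $(\Pi T_{k+j}^\pm g_l)^\#$ in $L^2_{\rm loc}$ by $O(2^{-c|j|-c|l-j|})$. For (a) and (b) it therefore suffices to treat a single term $F=T_{k+j}^\pm g_l$. For such a term, $F^\#$ is bounded in $L^2\cap L^q$.

(a) Up to an error $O(1/A)$ in $\|F^\#\|$, we may assume that $F$ is an $A/\ell$-wave. Consider a part of $F$ with $|\xi_i|\ge A'\ell^{-1/2}$ for some $i\ge2$. Lines in the $\xi_i$ direction meet its Fourier support in length $O(A\ell^{-1/2}/A')$. By Cauchy–Schwarz in $\xi_i$ and Plancherel's theorem in the other variables, its rescaling is $O((A/A')^{1/2})$ in $L^2_{\rm loc}$.

The rest of $F^\#$ has the form $\omega F^++\bar\omega F^-$. Here $F^\pm$ are bounded in $L^2$ and have bounded Fourier supports, so they are precompact in $L^2_{\rm loc}$. Letting $A'\to\infty$ and then $A\to\infty$, we find $F\sim(v^+,v^-)$, where $v^\pm$ are the weak limits of $\omega^{\mp1}F^\#$.

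At $\xi=(\pm\kappa+\tau/\ell,\ell^{-1/2}\zeta)$ we have $\ell(|\xi|^2-\lambda)\to\pm2\kappa\tau+|\zeta|^2$. The formula for $T_{k+j}^\pm$ then identifies these limits with the dyadic pieces of the stated Duhamel integrals. These pieces inherit (2.2) for all $j\in\mathbb Z$.

(b) Since $\nu(\Theta)\gtrsim1$, we have $\rho\lesssim\ell$, and hence $\nabla^2\Psi\gtrsim\ell^{-1-3\gamma}$, on every fixed dilate of $\Theta$. Let $t_*$ be the limit of the minimum points of $t\mapsto\Psi(\ell t,0)$.

Across any fixed compact interval in $(t_*,\infty)$, this function increases by at least a multiple of $\ell^{1-3\gamma}$. Moving off the axis by $O(\ell^{1/2})$ changes $\Psi$ by $O(\ell^{1/2})$. By convexity, $\partial_1\Psi\gtrsim\ell^{-3\gamma}$ on compact subsets of $\{t>t_*\}$. Likewise $-\partial_1\Psi\gtrsim\ell^{-3\gamma}$ on compact subsets of $\{t<t_*\}$.

The set $\{\rho<\ell^{10\gamma}\}$ has measure $o(\ell^p)$. Since $(\Pi F)^\#$ is bounded in $L^q$, we may disregard this set and a small neighborhood of $t=t_*$. On the remaining cubes, $\rho_Q^{-0.4}\lesssim\ell^{-4\gamma}$.

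By (4.4), we may replace $F^\#$ by $\omega v^++\bar\omega v^-$ and approximate $v^\pm$ by functions with bounded Fourier support. On each of the two resulting terms, $\chi(\rho_Q^{0.4}e_Q\cdot D)P$ acts exactly as $0$ or $1$. Hence $\Pi F\sim(\mathbf 1_{t>t_*}v^+,\mathbf 1_{t<t_*}v^-)$, and (b) follows from (a).

(c) Testing against functions with bounded Fourier support, $r_{k+l}(\lambda)\to0$ gives
$$\omega^{\pm2}\ell V_{k+l}(\ell t,\ell^{1/2}y)\rightharpoonup0.$$
Indicators of convex sets are precompact in $L^1_{\rm loc}$, so the same holds with the factor $\mathbf 1_O$. Now take weak limits in $\omega^{\mp1}\ell g_l^\#$. ∎

**Lemma 5.2.** *Fix one sign and omit it from the notation. Let $(\mathcal G,\mathcal J)$ be $(\mathcal A,(t_*,\infty))$ or $(\mathcal R,(-\infty,t_*))$. Suppose that $v=-\mathcal Gh$ and $h_l=U_lv$ for $t\in\mathcal J$, with all $U_l$ real. Then $v\in L^\infty(\mathcal J;L^2)$. If $a_l\to0$ as $|l|\to\infty$, then $v=0$ on $\mathcal J$.*

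*Proof.* The dyadic bounds (2.2) give $\int|h_l||\mathcal Gh_{l'}|\lesssim2^{-c|l-l'|}a_la_{l'}$.

Put $h'=\sum_{|l|\le L}h_l\in L^{q'}$ and $v'=-\mathcal Gh'$. By Strichartz's inequality, the mass identity $\kappa\|v'(t)\|^2=|\operatorname{Im}\int h'\overline{v'}|$ holds. The integral is over the times between $t$ and the end of $\mathcal J$ from which $\mathcal G$ integrates. Since $h'\bar v$ is real there,
$$\|v'(t)\|^2\lesssim\sum_{|l|\le L<|l'|}2^{-c|l-l'|}a_la_{l'}.$$
The right side is bounded in $L$, and it tends to zero if $a_l\to0$. Finally, $v'\to v$ in $L^2_{\rm loc}$. ∎

The next lemma is used only for Theorem 1.3(d).

**Lemma 5.3.** *Let $v\in L^\infty_tL^2_y$ solve $i\partial_tv+\Delta_yv=Uv$ for $t>0$, where $|U|\le C/(t+|y|^2)$. Then $v_\mu=\mu^{(d-1)/4}v(\mu t,\mu^{1/2}y)$ tends to zero in $L^2_{\rm loc}(t>0)$ as $\mu\to0$ and as $\mu\to\infty$.*

*Proof.* We use two results on solutions $w\in C([0,1];L^2)$ of $i\partial_sw+\Delta_zw=U'w+f$.

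* [KPV, Lemma 2.1]. If $\|U'\|_{L^1L^\infty}$ is sufficiently small and $w(0)=w(1)=0$, then $\|e^{\beta z_1}w\|_{L^\infty L^2}\le C\|e^{\beta z_1}f\|_{L^1L^2}$, with $C$ independent of $\beta$.
* [EKPV, Theorem 1], in a special case. If $f=0$, $U'$ is bounded, $\|U'\|_{L^1L^\infty(|z|>R)}\to0$ as $R\to\infty$, and $w(0),w(1)$ have compact support, then $w=0$.

By local smoothing, the family $v_\mu$ is precompact in $L^2_{\rm loc}(t>0)$. Any limit $v_*$ solves an equation of the same type. For $f\in\mathcal S$, the dispersive estimate in the variable $y_1$ gives, uniformly in $\mu$,
$$|\partial_t\langle v_\mu(t),e^{it\Delta}f\rangle|\le C_f\,t^{-3/4}\langle t\rangle^{-1/2}.$$
So $e^{-it\Delta}v_\mu(t)$ has weak limits at $t=0$ and $t=\infty$, attained uniformly in $\mu$. These limits are dilates of fixed $L^2$ functions, and hence tend weakly to zero. The corresponding limits for $v_*$ therefore vanish.

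Define the pseudoconformal transform
$$w(s,z)=(1-s)^{-(d-1)/2}e^{-i|z|^2/4(1-s)}\,v_*\Big(\frac s{1-s},\frac z{1-s}\Big),\qquad0<s<1.$$
It solves a Schrödinger equation with potential $|U'|\le C/(s(1-s)+|z|^2)$, and it tends weakly to zero at both ends. Extended by zero, it solves this equation on $\mathbb R\times\{z\ne0\}$.

Take the Fourier transform in all variables except $z_1$. On $z_1>1$ we get $\partial_1^2\hat w+\sigma\hat w=\hat g$, where $\sigma$ is real, $\hat w\in L^2$, and $\hat g\in(L^1\cap L^2)_{z_1}L^2$. For $\sigma\ge1$, integrating from infinity gives $|\partial_1\hat w|\le\int_{z_1}^\infty|\hat g|$. For $\sigma\le1$, we use the Caccioppoli inequality. Thus $\partial_1w\in L^2(2<z_1<R)$ for every $R$.

Take $R$ large, and let $\zeta(z_1)$ increase from $0$ to $1$ on $[R-1,R]$. The first result applies to $\zeta w$ and gives $\|e^{\beta z_1}\zeta w\|_{L^\infty L^2}\lesssim e^{\beta R}$. Letting $\beta\to\infty$ shows that $w=0$ for $z_1>R$. The same holds in every direction. The second result, applied on compact subintervals of $(0,1)$, now gives $w=0$. ∎

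## 6. Proof of Theorem 1.2

Let $u$ satisfy (1.3) with $\lambda\in I$ and $n$ large. Put
$$\epsilon=2^{-n}/n,\qquad\delta=2^{-n/7},\qquad W^{(n)}=\sum_{k\le n}W_k,\qquad\psi=W^{(n)}u .$$
The function $(H_0-\lambda\mp i\epsilon)u+\widetilde W\psi$ has $L^2$ norm $O(2^{-2n/3}\|u\|_q)$. By Stein–Tomas and Bernstein's inequality, $R^\pm:L^2\to L^q\cap L^{q_1}$ has norm $O(\epsilon^{-1/2})$. Together with (2.5), this gives $\|u\|_q\lesssim n\|\psi\|$, and then
$$\|u+R^\pm\widetilde W\psi\|_{L^q\cap L^{q_1}}\lesssim n^{3/2}2^{-n/6}\|\psi\|.\tag{6.1}$$
Since (6.1) holds for both signs, Lemma 4.2 yields
$$\|\psi+W^{(n)}G\widetilde W\psi\|\le\delta\|\psi\|.\tag{6.2}$$

We divide space into $O(n)$ layers, each carrying little potential. Let $\nu^{(n)}$ be the restriction of $\nu$ to $\bigcup_{k\le n}E_k$. For a large constant $A$, and with $w=\rho^{1/2}$, define
$$\Phi(t)=A\nu^{(n)}\{\Psi\le t\}+A\log\min(1+t_+,2^n),\qquad\phi(x)=\frac1{w(x)}\int_0^{w(x)}\Phi(\Psi(x)+s)\,ds.$$
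For real $i\ge0$, put $O_i=\{\phi>i\}$ and $\Lambda_i=O_i\setminus O_{i+1}$. Then $O_0=\mathbb R^d$, and $O_i=\emptyset$ for $i\ge C_3n$, where $C_3$ depends on $A$.

The function $\Phi$ is continuous and nondecreasing. By (4.3),
$$\Phi(t+s)-\Phi(t)\lesssim A\log(2+s).\tag{6.3}$$
In particular, $O_i$ moves to infinity as $i\to\infty$, uniformly in $n$. Below, $o(1)$ refers to $i,n\to\infty$ and is uniform in $u$ and $\lambda$.

Let $t_i=\sup\{t:\Phi(t)\le i\}$. Then $\{\Psi>t_i\}\subset O_i\subset\{\Psi+w>t_i\}$. So (4.3) implies, for $i'>i$,
$$\nu(O_i\setminus\{\Psi>t_i\})=o(1),\qquad\nu^{(n)}(O_i\setminus O_{i'})\le(i'-i)/A+o(1).\tag{6.4}$$
For integers $i\ge0$ define
$$S_i^2=\|\mathbf 1_{O_i}\psi\|^2+\delta\|\psi\|^2,\qquad S_i^*=\max_{0\le i'\le i}2^{i'-i}S_{i'}.$$

**Lemma 6.1.** *For fixed $0\le\tau<\tau'\le1$,*
$$\|\mathbf 1_{O_{i-\tau}}WG\widetilde W(1-\mathbf 1_{O_{i-\tau'}})\psi\|=o(1)S_i^* .$$

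*Proof.* Write $\rho=\rho(x)$ and assume that $\rho$ is large. We first show that if (4.5) fails, then $\phi(y)\ge\phi(x)-o(1)$.

Suppose $|x-y|\le\rho^{0.8}$. Convexity gives $\Psi(y)\ge\Psi(x)-O(\rho^{0.45})$, and we have $|w(x)-w(y)|\lesssim\rho^{0.3}$. By (6.3), the average $w^{-1}\int_0^w\Phi(t+s)\,ds$ has derivatives $O(Aw^{-1}\log w)$ in both $t$ and $w$. It is also nondecreasing in $t$. Thus $\phi(y)\ge\phi(x)-O(A\rho^{-0.05}\log\rho)$.

Suppose $|x-y|>\rho^{0.8}$. Then (4.2) gives
$$\Psi(y)-\Psi(x)-(y-x)\cdot\nabla\Psi(x)\gtrsim\rho^{-3\gamma}|x-y|\min(1,|x-y|/\rho)\ge\rho^{-0.2-3\gamma}|x-y|.$$
This dominates both $w(x)$ and the right side of (4.5). Hence $\Psi(y)\ge\Psi(x)+w(x)$, and so $\phi(y)\ge\phi(x)$.

Consequently, for large $i$, (4.5) holds whenever $x\in O_{i-\tau}$ and $y\notin O_{i-\tau'}$. By (6.3), $\phi(x)-\phi(y)\lesssim A\log(2+\rho+|x-y|)$. Lemma 4.2 with $m$ large now gives, for these $x$ and $y$,
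$$|G(x,y)|\le o(1)\langle x-y\rangle^{-2d}4^{\phi(y)-i}.$$
The function $W$ is uniformly locally square integrable, and $\|4^{\phi-i}(1-\mathbf 1_{O_i})\psi\|\lesssim S_i^*$. The lemma follows. ∎

Combining (6.2), (2.4), (6.4) and Lemma 6.1, we obtain
$$\|\mathbf 1_{\Lambda_i}\psi\|\le C(A^{-1}+o(1))^cS_{i-1}+o(1)S_i^*,$$
with $C$ independent of $A$. Fix $A\ge3d$, and then $i_0$, so that the right side is at most $S_i^*/2$ for $i,n\ge i_0$.

Let $i_*$ be the first integer $i\ge i_0$ with $S_i=S_i^*$. Induction gives
$$S_i=S_i^*,\qquad\|\mathbf 1_{\Lambda_i}\psi\|\le S_i/2\qquad(i\ge i_*).\tag{6.5}$$
For $i<i_*$ we have instead $S_i\le2^{i_0-i}S_0$. Because of the logarithmic term in $\Phi$, this implies
$$\|\mathbf 1_{|x|>R}\psi\|\le C_4R^{-2d}\|\psi\|\tag{6.6}$$
for $R$ in an interval which exhausts $[1,\infty)$ as $i_*,n\to\infty$.

Call an eigenfunction $u$ with eigenvalue in $I$ *fast* if $Wu$ satisfies (6.6) for all $R\ge1$. Let $\mathcal E_0$ be the set of the corresponding eigenvalues.

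**Lemma 6.2.** *The set $\mathcal E_0$ is finite, and some subspace of finite codimension in $H^1$ contains no fast eigenfunction. For compact $J\subset I\setminus\mathcal E_0$, the index $i_*$ is bounded uniformly for $\lambda\in J$ and large $n$.*

*Proof.* If $\psi$ satisfies (6.6) for all $R\ge1$, then $g=\widetilde W\psi$ obeys $\|\hat g\|_{C^1}+\|g\|_{H^{-1}}\lesssim\|\psi\|$. If in addition $\hat g=0$ on $|\xi|=\kappa$, division gives $\|(H_0-\lambda)^{-1}g\|_{H^1}\lesssim\|\psi\|$.

For a fast eigenfunction, $\hat g=-(|\xi|^2-\lambda)\hat u$ does vanish there, since $\hat u\in L^2$. Hence $\|u\|_{H^1}\lesssim\|Wu\|$. As $W:H^1\to L^2$ is compact, this inequality cannot hold along an infinite $L^2$-orthogonal sequence. It also fails for every nonzero element of a suitable subspace of finite codimension. This proves the first two claims.

Suppose that $i_*,n\to\infty$ along a sequence with $\|\psi\|=1$ and with energies converging to $\lambda\in J$. By (6.1) and the compactness of $W_kR^\pm W$, each $\mathbf 1_{E_k}\psi$ converges along a subsequence. By (6.6), (6.1) and (2.4), $\psi$ itself converges in $L^2$. Its limit $\psi_\infty$ satisfies (6.6) for all $R\ge1$.

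Put $g=\widetilde W\psi_\infty$. By (6.1), $R_0(\lambda+i0)g=R_0(\lambda-i0)g$, so $\hat g$ vanishes on $|\xi|=\kappa$. Then $u_\infty=-R_0(\lambda+i0)g$ lies in $H^1$ and satisfies $Wu_\infty=\psi_\infty$. It is a fast eigenfunction, contradicting $\lambda\notin\mathcal E_0$. ∎

Now let $i\ge i_*$. The argument leading to (6.5) also gives $\|\mathbf 1_{O_{i-\tau}\setminus O_i}\psi\|\lesssim(\tau^c+o(1))S_i$ for $0<\tau<1$. Apply Lemma 6.1 once more and let $\tau\to0$. With $\psi^i=\mathbf 1_{O_i}\psi/S_i$, we obtain
$$\|\psi^i+\mathbf 1_{O_i}W^{(n)}G\widetilde W\psi^i\|=o(1).\tag{6.7}$$

**Lemma 6.3.** *For each $c_1>0$ there is $L$ with the following property. If $i,n\ge L$, $i\ge i_*$ and $\|\mathbf 1_{\Lambda_i}\psi\|^2\ge c_1S_i^2$, then there are $k',k''\le n$ such that*
$$|k'-k''|\le L,\qquad\nu(E_{k'}\cap\Lambda_i)\ge1/L,\qquad r_{k''}(\lambda)\ge1/L .$$

*Proof.* Take a sequence of counterexamples with $L\to\infty$. By (6.7), $\|\mathbf 1_{\Lambda_i}W^{(n)}G\widetilde W\psi^i\|\gtrsim1$.

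By (2.4), the levels $k'$ with $\nu(E_{k'}\cap\Lambda_i)\le\eta$ contribute $O(\eta^c)$. By (6.4), there are only $O(1/\eta)$ other levels. So some $k'\le n$ satisfies
$$\nu(E_{k'}\cap\Lambda_i)\gtrsim1,\qquad\|W_{k'}G\widetilde W\psi^i\|\gtrsim1.$$
Since $\Lambda_i$ moves to infinity, $k'\to\infty$. Lemmas 2.1 and 2.3 then provide $k=k'+O(1)$ and a $k$-tube $\Theta$ with
$$\|\mathbf 1_{\Theta\cap E_k}\psi^i\|\gtrsim1.\tag{6.8}$$
By (6.7) and (2.4), $\nu(\Theta)\gtrsim1$.

Apply Lemma 5.1(b) to get $u^i=-G\widetilde W\psi^i\sim(v^+,v^-)$. By (6.4) and (2.4), we may replace the set $O_i$ in (6.7) by $\{\Psi>t_i\}$, whose complement is convex.

For each fixed $l$, along a subsequence, either $k+l>n$ and then $h_l^\pm=0$, or $r_{k+l}(\lambda)\to0$ by our assumption. By Lemma 5.1(c), in both cases $h_l^\pm=U_lv^\pm$ with $U_l$ real. Since $\|\psi^i\|\le1$, (5.1) gives $\sum a_l^2<\infty$.

Lemma 5.2, applied on both sides of $t_*$, shows that $v^\pm=0$. Hence $\|\mathbf 1_\Theta W_ku^i\|\to0$. This contradicts (6.7) and (6.8). ∎

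To finish the proof, let $\lambda\in J$ and let $n$ be large, so that $i_*\le i_1=i_1(J)$. Put $x_i=\|\mathbf 1_{\Lambda_i}\psi\|^2/S_i^2$. By (6.5), $x_i\le1/4$ for $i\ge i_1$, and
$$\prod_{i_1\le i\le C_3n}(1-x_i)=\frac{\delta\|\psi\|^2}{S_{i_1}^2}\le4^{i_1}\delta.\tag{6.9}$$
Thus $\sum x_i\ge n/30$ for large $n$. Consequently $x_i\ge c_1$ for at least $c_1n$ indices $i$, with $c_1>0$ independent of $J$.

Apply Lemma 6.3 to those of these indices which exceed $L$. The layers are disjoint and $\nu(E_{k'})\lesssim1$. Hence each $k'$, and so each $k''$, arises from a bounded number of indices $i$. Theorem 1.2 follows. ∎

## 7. Proof of Theorem 1.3

For every $\alpha>0$, the set
$$\mathcal E_\alpha=\Big\{\lambda\in I:\ \liminf_{n\to\infty}n^{-1}\#\{k\le n:r_k(\lambda)\ge c_*\}\ge\alpha\Big\}$$
is finite. Indeed, given $m$ of its points, Lemma 2.4 shows that each large $k$ is counted for only $O(1)$ of them. Hence $m\alpha\lesssim1$.

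*Proof of part (a).* The negative spectrum is discrete. An eigenfunction with eigenvalue in $I$ satisfies (1.3) for all large $n$. By Theorem 1.2, the eigenvalue lies in the finite set $\mathcal E_0\cup\mathcal E_{c_*}$.

For the multiplicity, by Lemma 6.2 it suffices to bound the dimension $m$ of a finite-dimensional subspace $\mathcal H$ of an eigenspace containing no fast eigenfunction. For large $n$, all nonzero $u\in\mathcal H$ satisfy (1.3). By compactness and (6.6), they have $i_*\le i_1(\mathcal H)$.

Regard $S_i^2$ as a Hilbert norm squared on $\mathcal H$. Let $B_i$ be the operator representing $\|\mathbf 1_{\Lambda_i}\psi\|^2$ with respect to it. As in (6.9),
$$0\le B_i\le1/4,\qquad\prod_{i_1\le i\le C_3n}\det(1-B_i)\le(4^{i_1}\delta)^m.$$
Hence $\operatorname{tr}B_i\ge c_1m$ for some $i\ge c_1n/2$. By (6.7), the eigenvalues of $B_i^{1/2}$ exceed the singular values of $K=\mathbf 1_{\Lambda_i}W^{(n)}G\widetilde W$ by at most $o(1)$.

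By (2.3) and (6.4), up to an error $\eta$ in norm, $K$ is a sum of $O_\eta(1)$ terms of the form in (2.3), with $k$ large and $j,l=k+O_\eta(1)$. Frank and Sabin [FS, Theorem 2] proved that the extension operator $\mathsf E$ of the sphere satisfies
$$\|W_l\mathsf E\mathsf E^*W_l\|_{\mathfrak S^{d+1}}\lesssim\|W_l\|_{d+1}^2.$$
Integrating over the radius gives $\|T_j^\pm W_l\|_{\mathfrak S^{2d+2}}\lesssim2^{j/2}$. Also $\|W_k\|_\infty\lesssim2^{-k/2}$. So $K$ lies within $2\eta$ of an operator of rank $O_\eta(1)$. Taking $\eta^2\ll c_1$ gives $m\lesssim1$.

*Proof of part (b).* Let $\mu$ be the spectral measure of $h\in C_0^\infty$, and let $J\subset I\setminus\mathcal E_0$ be compact. Put
$$J_n=\{\lambda\in J:\mu([\lambda-2^{-n},\lambda+2^{-n}])\ge2^{-n/2}\}.$$
By Theorem 1.1 and de la Vallée Poussin's theorem, $\mu_{\rm sc}|_J$ is carried by $\mathcal N$. This set has zero $\frac12$-dimensional Hausdorff measure. Hence $\mu_{\rm sc}$-almost every point of $J$ belongs to infinitely many $J_n$.

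If $\lambda\in J_n$, put $u=E([\lambda-2^{-n},\lambda+2^{-n}])h$. Then
$$2^{-n/4}\|u\|\le\|u\|^2=\langle u,h\rangle\le\|u\|_q\|h\|_{q'}.$$
So (1.3) holds for large $n$, and $r_k(\lambda)\ge c_*$ for at least $c_*n/2$ values of $k\in[c_*n/2,n]$. Counting with Lemma 2.4 as above, $J_n$ is covered by $O(1)$ intervals of length $2^{-n'}$, where $n'=\lfloor c_*n/30\rfloor$.

Any of these intervals which meets $J\setminus J_{n'}$ has $\mu$-measure less than $2^{-n'/2}$. Therefore
$$\sum_n\mu(J_n\setminus J_{n'})<\infty .$$
By the Borel–Cantelli lemma, for $\mu$-almost every $\lambda$ and all large $n$, $\lambda\in J_n$ implies $\lambda\in J_{n'}$.

Iterate this implication downwards from arbitrarily large indices. We find that, for $\mu_{\rm sc}$-almost every $\lambda\in J$ and every large $n$, there is $m\in[n',n]$ with $\lambda\in J_m$. By Theorem 1.2, such $\lambda$ belong to the finite set $\mathcal E_{c_*^2/30}$. Hence $\mu_{\rm sc}(J)=0$.

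Since $I$, $J$ and $h$ were arbitrary, $\sigma_{\rm sc}(H)=\emptyset$. Part (a) and $\sigma_{\rm ess}(H)=[0,\infty)$ now give $\sigma_{\rm ac}(H)=[0,\infty)$.

*Proof of part (c).* We use Kato's theorem [RS, Theorem XIII.30], in its form-bounded version. If $\|AR(\lambda\pm i\epsilon)A^*\|\le M$ for all $\lambda\in\Sigma$ and $0<\epsilon\le1$, then
$$\int\|Ae^{-itH}E(\Sigma)g\|^2dt\lesssim M\|g\|^2.$$

Let $\Sigma$ be the closed subset of $I$ on which the supremum in Theorem 1.1 is at most $M$. As $M\to\infty$, these sets exhaust $I$ up to a null set. Let $\hat f$ be smooth and supported in $\{|\xi|^2\in I\}$. By (2.5) and Plancherel's theorem in $t$,
$$\sum_k\|W_ke^{-itH_0}f\|_{L^2_{t,x}}<\infty.$$
Kato's theorem with $A=W_k$ and Duhamel's formula then show that $E(\Sigma)e^{itH}e^{-itH_0}f$ converges as $t\to\pm\infty$.

For $z=\lambda\pm i\epsilon$, write $R_0(z)f=R(z)(f+VR_0(z)f)$. The function in parentheses converges in $X$ as $\epsilon\to0$.

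For fixed $g\in L^2$, differentiation of measures gives $\epsilon\|E(\Sigma^c)R(z)g\|^2\to0$ for almost every $\lambda\in\Sigma$. The space $X$ has a countable dense subset contained in $L^2$, and $\epsilon\|R(z)g\|^2\lesssim M\|g\|_X^2$ on $\Sigma$. It follows that $\epsilon\|E(\Sigma^c)R_0(z)f\|^2\to0$ almost everywhere on $\Sigma$.

Taking Abel means and using Fatou's lemma,
$$\lim_{t\to\pm\infty}\|E(\Sigma)e^{-itH_0}f\|^2=\lim_{\epsilon\to0}\frac\epsilon\pi\int\|E(\Sigma)R_0(\lambda\pm i\epsilon)f\|^2d\lambda\ge\|E_{H_0}(\Sigma)f\|^2 .$$
The right side tends to $\|f\|^2$ as $M\to\infty$. Hence $e^{itH}e^{-itH_0}f$ converges. As $I$ varies, such $f$ are dense in $L^2$.

*Proof of part (d).* We may assume that no two of the $\omega_i$ are parallel. Let $\lambda\in I\setminus\mathcal N$ and $\epsilon=0$. We claim that for some $k_0$,
$$\sup_k\|\mathbf 1_{E_k}\psi\|\le C_\lambda\sup_{k\ge k_0}\|\mathbf 1_{E_k}(\psi+WR^\pm\widetilde W\psi)\|\tag{7.1}$$
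whenever $\psi$ is supported in $\bigcup_{k\ge k_0}E_k$ and the left side is finite.

Otherwise there is a sequence with $k_0\to\infty$ in which the left side equals $1$ and the supremum on the right tends to zero. Choose $k$ with $\|\mathbf 1_{E_k}\psi\|\ge1/2$, and put $u=-R^\pm\widetilde W\psi$.

By (1.4), apart from a set of measure $o(\ell^p)$, $E_k$ lies in the union of the regions
$$|x\cdot\omega_i|+|x-(x\cdot\omega_i)\omega_i|^2\le C\ell.$$
By (2.3), one of these regions carries a fixed part of $\|W_ku\|$. Rescale about the origin along the corresponding $\omega_i$. By Lemma 5.1(a) and (c), one of the two profiles $v$ of $u$ is nonzero and satisfies the hypotheses of Lemma 5.2 with $\mathcal J=\mathbb R$.

After rescaling, the regions around the other axes have locally vanishing measure. So $U_l$ is supported in $\{|t|+|y|^2\le C2^l\}$. Consequently
$$\sum_l|U_l|\lesssim\frac1{|t|+|y|^2},\qquad a_l\lesssim2^{-l/2}\|v\|_{L^2(|t|+|y|^2\le C2^l)} .$$
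By Lemma 5.2, $v\in L^\infty_tL^2_y$. After a linear change of time, and complex conjugation where needed, Lemma 5.3 applies on both $t>0$ and $t<0$. It shows that $a_l\to0$ as $|l|\to\infty$. Lemma 5.2 now gives $v=0$. This contradiction proves (7.1).

Let $h\in C_0^\infty$, and suppose in addition that $\lambda$ is not an eigenvalue. By Theorem 1.1, the functions $W_kR(\lambda\pm i\epsilon)h$ have weak limits along a sequence $\epsilon\to0$, bounded uniformly in $k$. Their sum $\psi$ satisfies
$$\psi+WR^\pm\widetilde W\psi=WR^\pm h.$$
Apply (7.1) to $\sum_{k\ge k_0}2^{\eta\min(k,n)}\mathbf 1_{E_k}\psi$. By (2.3), commuting the weight through the operator produces a relative error $O(\eta)$, uniformly in $n$. Taking $\eta$ small, using (2.5), and letting $n\to\infty$, we get $\|\mathbf 1_{E_k}\psi\|=O(2^{-\eta k})$.

Let $(f_m)$ be an orthonormal basis of bounded, compactly supported functions. By Stone's formula, we have shown that
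$$\Gamma(\lambda)=\sum_{k,m}\Big|\frac d{d\lambda}\langle E((-\infty,\lambda])h,W_kf_m\rangle\Big|^2$$
is finite almost everywhere on $I$. Let $\Sigma\subset I$ be a Borel set containing no eigenvalue, on which $\Gamma$ is bounded, and put $g=E(\Sigma)h$. By part (b) and Plancherel's theorem,
$$\int\|We^{-itH}g\|^2dt=2\pi\int_\Sigma\Gamma\,d\lambda<\infty.$$

Choose $\zeta\in C_0^\infty(0,\infty)$ equal to $1$ on $I$. By (2.4) and Kato's theorem for $H_0$, $\zeta(H_0)e^{itH_0}e^{-itH}g$ converges as $t\to\pm\infty$. Since $\zeta(H)-\zeta(H_0)$ is compact, $(1-\zeta(H_0))e^{-itH}g\to0$. Thus $e^{itH_0}e^{-itH}g$ converges.

Such vectors $g$ span a dense subspace of the absolutely continuous subspace of $H$. The wave operators are therefore complete. ∎
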